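\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SG}{\mathcal{S}_{\cG}}
\newcommand{\SplusG}{\mathcal{S}_{\cG}^{+}}

\title{The group of a Gaussian graphical model\\
from one term of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draisma, Kuhnt and Zwiernik determined the invertible linear maps that
preserve the Gaussian graphical model of an undirected graph. These maps are
generated by the automorphisms of the graph and by a matrix group whose zero
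pattern records the inclusions between closed neighborhoods. Their proof uses
Lie algebras and the conjugacy of maximal split tori in real algebraic groups.
We give a short proof that uses only elementary linear algebra. Two test
matrices show that membership in the group depends only on which entries are
nonzero. Any nonzero term of the determinant then gives a graph automorphism,
and dividing by it leaves a matrix with the required zero pattern. The
identity component and the semidirect product structure follow as corollaries.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

A Gaussian graphical model expresses conditional independence through zeros
in the concentration matrix [see \citet{Lau96}]. Invariant tests and
equivariant estimators for such a model are defined relative to the linear
transformations of the data that preserve it. These transformations were
found, for every undirected graph, by \citet{DKZ13}. The purpose of this paper
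is to prove their theorem by a direct inspection of matrix entries.

Let $\cG=([m],E)$ be an undirected graph on $[m]=\{1,\dots,m\}$. Call two
vertices \emph{linked} if they are equal or adjacent, and write $N[i]$ for the
set of vertices linked to $i$. Let $\SG$ be the space of real symmetric
$m\times m$ matrices $K$ with $K_{ab}=0$ whenever $a$ and $b$ are not linked,
and let $\SplusG$ consist of its positive definite elements. The model of
$\cG$ is the family of centered normal distributions with concentration matrix
in $\SplusG$. Our running example is the path $P_3$ with edges $\{1,2\}$ and
$\{1,3\}$, where the only constraint is $K_{23}=0$.

If a random vector $X$ has concentration matrix $K$ and $g\in\GL_m(\RR)$, then
$gX$ has concentration matrix $g\cdot K:=g^{-T}Kg^{-1}$. The object to be
determined is therefore
\[
G:=\{g\in\GL_m(\RR)\mid g\cdot\SplusG\subseteq\SplusG\}.
\]

\subsection{The group $G$}

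Write $a\preccurlyeq i$ if $N[i]\subseteq N[a]$. This is a pre-order on $[m]$,
and it defines
\[
G^0:=\{g\in\GL_m(\RR)\mid g_{ia}\neq0\ \Rightarrow\ a\preccurlyeq i\}.
\]
We identify a permutation $\pi$ of $[m]$ with the matrix that has ones in the
positions $(\pi(a),a)$ and zeros elsewhere. In this way the automorphism group
$\Aut(\cG)$ becomes a subgroup of $\GL_m(\RR)$.

\begin{thm}[\citealp{DKZ13}, Theorem 1.1]\label{thm:G}
For every undirected graph $\cG$, the sets $G$ and $G^0$ are groups and
\[
G=\Aut(\cG)\,G^0 .
\]
In particular, $\Aut(\cG)$ and $G^0$ generate $G$.
\end{thm}

For $P_3$ we have $1\preccurlyeq2$ and $1\preccurlyeq3$, and the only
nontrivial automorphism exchanges $2$ and $3$. So $G$ consists of the
invertible matrices with one of the patterns
\begin{equation}\label{eq:P3}
\begin{bmatrix}*&0&0\\ *&*&0\\ *&0&*\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}*&0&0\\ *&0&*\\ *&*&0\end{bmatrix}.
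\end{equation}

The original proof starts from the fact that $G$ is a real algebraic group. It
decomposes the Lie algebra under the diagonal torus, decides which matrix
units belong to it, and deduces that the identity component is $G^0$. The
other components are reached through the conjugacy theorem for maximal split
tori [\citet{Bor91}, Theorem 15.14] and the normalizer of the diagonal torus.
The extension to chain graphs in \citet{DZ17} follows the same route. The
recent method of \citet{BDGMM26} for general parametrized varieties also works
with the Lie algebra, and so it concerns the identity component.

The proof below needs none of this theory. Its one ingredient beyond the
definitions and a dimension count is that an invertible matrix has a nonzero
term in its determinant. (The Cayley--Hamilton theorem is used to check that
$G^0$ is a group.)

The idea of reading a graph isomorphism from the determinant is not ours.
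\citet{HQ21} use the determinant expansion for spaces of alternating matrices,
where the terms can cancel and have to be grouped with care. The closest work
is \citet[Section 6, in particular Corollary 6.4]{LQWWZ23}, where
automorphisms of a directed graph are extracted from the nonzero entries of a
congruence of its matrix space. That space is spanned by single matrix units,
so no cancellation occurs. The space $\SG$ contains off-diagonal matrix units
only in symmetric pairs, and cancellation is again a possibility. Our
Lemma~\ref{lem:pattern} rules it out by a one-line calculation, and a second
use of the same lemma gives the zero pattern of $G^0$. Related results, which
we do not use, are those of \citet{OP15} on unitary equivalence of graph
operator systems and of \citet{BG02} on graded automorphisms of polyhedral
algebras.

\subsection{The components of $G$}

The two factors in Theorem~\ref{thm:G} may overlap. To remove the overlap,
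write $i\sim j$ if $N[i]=N[j]$, and let $\Gamma$ be the set of automorphisms
of $\cG$ that are increasing on each class of $\sim$. Let $\widetilde{\cG}$ be
the graph whose vertices are these classes, two distinct classes being
adjacent if their members are.

\begin{thm}[\citealp{DKZ13}, Proposition 2.2 and Theorem 2.6]\label{thm:comp}
We have $G=\Gamma\ltimes G^0$, and $\Gamma$ is isomorphic to the group of
automorphisms of $\widetilde{\cG}$ that preserve the sizes of the classes. In
the Zariski topology, $G^0$ is the identity component of $G$. Its Lie algebra
is spanned by the matrix units $E_{ia}$ with $a\preccurlyeq i$.
\end{thm}

In the original paper the description of the identity component is a step
toward Theorem~\ref{thm:G}. Here it is a consequence.

\subsection*{Organization of the paper}

Sections~\ref{sec:pattern} and~\ref{sec:factor} contain the whole proof of
Theorem~\ref{thm:G}, and Section~\ref{sec:comp} derives
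Theorem~\ref{thm:comp}. Section~\ref{sec:examples} illustrates the argument on
two graphs, and Section~\ref{sec:next} indicates its limits.

\section{The group $G$}\label{sec:G}

\subsection{The zero pattern}\label{sec:pattern}

The cone $\SplusG$ spans $\SG$, because $K=(K+tI)-tI$ with $t$ large. The map
$K\mapsto g\cdot K$ is linear and injective and preserves positive
definiteness. So $g\in G$ is equivalent to $g\cdot\SG\subseteq\SG$ and, by
dimension, to $g\cdot\SG=\SG$. Thus $G$ is a group. Applying this description
to $g^{-1}$, we see that an invertible $g$ lies in $G$ exactly when
$g^TKg\in\SG$ for all $K\in\SG$.

\begin{lem}\label{lem:pattern}
An invertible matrix $g$ lies in $G$ if and only if, for all $i,j,a,b\in[m]$,
\begin{equation}\label{eq:star}
i,j\text{ linked and }g_{ia}g_{jb}\neq0
\quad\Longrightarrow\quad a,b\text{ linked}.\tag{$*$}
\end{equation}
\end{lem}

\begin{proof}
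If \eqref{eq:star} holds, $K\in\SG$, and $a,b$ are not linked, then every term
of $(g^TKg)_{ab}=\sum_{i,j}g_{ia}K_{ij}g_{jb}$ is zero. Hence $g\in G$.

Conversely, let $g\in G$, let $i,j$ be linked, and let $a,b$ not be linked.
The matrices $K=E_{ii}$ and $K=E_{ij}+E_{ji}$ lie in $\SG$, and for them the
equation $(g^TKg)_{ab}=0$ reads
\[
g_{ia}g_{ib}=0
\qquad\text{and}\qquad
g_{ia}g_{jb}+g_{ja}g_{ib}=0 .
\]
Multiplying the second equation by $g_{ia}$ and using the first gives
$g_{ia}^2g_{jb}=0$. Hence $g_{ia}g_{jb}=0$.
\end{proof}

\subsection{The factorization}\label{sec:factor}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Since $\preccurlyeq$ is reflexive and transitive, the span $\cA$ of the
$E_{ia}$ with $a\preccurlyeq i$ is an algebra containing $I$. The inverse of a
matrix is a polynomial in that matrix, so $G^0=\cA\cap\GL_m(\RR)$ is a group.

Automorphisms of $\cG$ satisfy \eqref{eq:star} by definition. So does every
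$g\in G^0$: if $i,j$ are linked and $g_{ia}g_{jb}\neq0$, then
$j\in N[i]\subseteq N[a]$, and therefore $a\in N[j]\subseteq N[b]$. Hence
$\Aut(\cG)\,G^0\subseteq G$.

Now let $g\in G$. Since $\det g\ne0$, there is a permutation $\pi$ with
$g_{\pi(a),a}\neq0$ for all $a$. By \eqref{eq:star}, if $\pi(a),\pi(b)$ are
linked, then so are $a,b$. Thus $\pi^{-1}$ maps the finite set $E$ injectively
into itself, hence onto itself, and $\pi\in\Aut(\cG)$.

The matrix $h:=\pi^{-1}g$ lies in $G$, and its diagonal entries
$h_{jj}=g_{\pi(j),j}$ are nonzero. Suppose that $h_{ia}\neq0$. For each
$j\in N[i]$ we have $h_{ia}h_{jj}\neq0$, so \eqref{eq:star} for $h$, with
$b=j$, gives $j\in N[a]$. Hence $N[i]\subseteq N[a]$. This shows that
$h\in G^0$, and $g=\pi h$.
\end{proof}

\begin{rem}
The proof is constructive. The permutation $\pi$ may be any perfect matching
between the rows and the columns of $g$ along nonzero entries.
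\end{rem}

\begin{rem}
The real numbers were needed only to pass from $\SplusG$ to $\SG$. The same
argument shows that the stabilizer of the linear space $\SG$ is
$\Aut(\cG)\,G^0$ over any field. This includes the field with two elements,
over which the group of invertible diagonal matrices is trivial.
\end{rem}

\subsection{The identity component and the component group}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
For $\pi\in\Aut(\cG)$ we have $(\pi^{-1}h\pi)_{ia}=h_{\pi(i),\pi(a)}$, and
$\pi$ preserves $\preccurlyeq$. So $\Aut(\cG)$ normalizes $G^0$, and $G^0$ is
normal in $G$ by Theorem~\ref{thm:G}.

Whether two vertices are linked depends only on their classes. Therefore a
permutation of $[m]$ is an automorphism of $\cG$ if and only if it maps
classes onto classes and induces an automorphism of $\widetilde{\cG}$. Each
size-preserving automorphism of $\widetilde{\cG}$ is induced by exactly one
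permutation that is increasing on all classes, and these lifts are compatible
with composition. This shows that $\Gamma$ is a group and gives the stated
isomorphism.

Given $\pi\in\Aut(\cG)$, let $\gamma\in\Gamma$ induce the same permutation of
the classes. Then $\gamma^{-1}\pi$ maps each class to itself, so it lies in
$G^0$. Hence $G=\Gamma G^0$. If $\gamma\in\Gamma\cap G^0$, then
$N[\gamma(a)]\subseteq N[a]$ for all $a$. These two sets have the same size,
so $\gamma(a)\sim a$. Thus $\gamma$ maps each class increasingly onto itself
and is the identity. This proves that $G=\Gamma\ltimes G^0$.

Finally, $G^0=\cA\cap\GL_m(\RR)$ is Zariski closed in $\GL_m(\RR)$. It is also
a nonempty Zariski open subset of the linear space $\cA$, so it is connected
and its tangent space at $I$ is $\cA$. The finitely many cosets of $G^0$ are
disjoint, closed and connected, and so they are the components of $G$.
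\end{proof}

\section{Small examples}\label{sec:examples}

\begin{exmp}
In $P_3$ the only pair that is not linked is $\{2,3\}$. Condition
\eqref{eq:star} says that no vertex in the support of the second column of $g$
is linked to a vertex in the support of the third. Both supports are nonempty,
so they are $\{2\}$ and $\{3\}$ in some order. These are the two patterns in
\eqref{eq:P3}. In the second pattern the only nonzero term of the determinant
comes from $g_{11}g_{32}g_{23}$. The proof selects $\pi=(2\,3)$, and
exchanging the last two rows produces the first pattern.
\end{exmp}

\begin{exmp}
Let $\cG$ be the triangle on $\{1,2,3\}$ with the extra edge $\{1,4\}$. Then
$N[1]=[4]$, $N[2]=N[3]=\{1,2,3\}$ and $N[4]=\{1,4\}$, so $G^0$ has the pattern
\[
\begin{bmatrix}*&0&0&0\\ *&*&*&0\\ *&*&*&0\\ *&0&0&*\end{bmatrix}.
\]
The determinant of a general element has two nonzero terms. They correspond to
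the two automorphisms of $\cG$, the identity and $(2\,3)$, and either may be
used in the proof. Since $2\sim3$, the group $\Gamma$ is trivial and $G=G^0$.
\end{exmp}

\section{What's next}\label{sec:next}

Lemma~\ref{lem:pattern} relies on two features of undirected graphical models:
the concentration matrices form an open subset of a linear space, and this
space contains every $E_{ii}$. The first fails in general for the chain graph
models of \citet{DZ17}. The second fails for colored models in which some
diagonal entries are required to be equal. We do not know whether other test
matrices lead to equally short arguments in those settings.

\begin{thebibliography}{99}

\bibitem[Biaggi et al.(2026)]{BDGMM26}
Biaggi, B., Draisma, J., Gesmundo, F., Maraj, A. and Mi\v{s}inov\'a, M.
(2026). Computing the continuous symmetries of a parametrized variety.
arXiv:2607.02676.

\bibitem[Borel(1991)]{Bor91}
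Borel, A. (1991). \emph{Linear Algebraic Groups}, 2nd ed. Springer, New York.

\bibitem[Bruns and Gubeladze(2002)]{BG02}
Bruns, W. and Gubeladze, J. (2002). Polyhedral algebras, arrangements of toric
varieties, and their groups. \emph{Adv. Stud. Pure Math.} \textbf{33} 1--51.

\bibitem[Draisma, Kuhnt and Zwiernik(2013)]{DKZ13}
Draisma, J., Kuhnt, S. and Zwiernik, P. (2013). Groups acting on Gaussian
graphical models. \emph{Ann. Statist.} \textbf{41} 1944--1969.
arXiv:1207.5910.

\bibitem[Draisma and Zwiernik(2017)]{DZ17}
Draisma, J. and Zwiernik, P. (2017). Automorphism groups of Gaussian Bayesian
networks. \emph{Bernoulli} \textbf{23} 1102--1129. arXiv:1501.03013.

\bibitem[He and Qiao(2021)]{HQ21}
He, X. and Qiao, Y. (2021). On the Baer--Lov\'asz--Tutte construction of
groups from graphs: Isomorphism types and homomorphism notions.
\emph{European J. Combin.} \textbf{98}. arXiv:2003.07200.

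\bibitem[Lauritzen(1996)]{Lau96}
Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford Univ. Press, Oxford.

\bibitem[Li et al.(2023)]{LQWWZ23}
Li, Y., Qiao, Y., Wigderson, A., Wigderson, Y. and Zhang, C. (2023).
Connections between graphs and matrix spaces. \emph{Israel J. Math.}
\textbf{256} 513--580. Numbering as in arXiv:2206.04815.

\bibitem[Ortiz and Paulsen(2015)]{OP15}
Ortiz, C. M. and Paulsen, V. I. (2015). Lov\'asz theta type norms and operator
systems. \emph{Linear Algebra Appl.} \textbf{477} 128--147. arXiv:1412.7101.

\end{thebibliography}

\end{document}
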